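\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\iv}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{^{\mathsf T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{Padding Weak $\Delta$-Systems into Bisection Closed Families of Superlinear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of an $n$-element set is $\theta$-intersecting if any two distinct members $A,B$ satisfy $|A\cap B|\in\{\theta|A|,\theta|B|\}$. For $\theta=1/2$ it is called bisection closed. Balachandran, Mathew, and Mishra conjectured that such families have $O(n)$ members. We disprove this conjecture: for every $C$, there are bisection closed families with more than $Cn$ members, and the same holds for every unit fraction~$\theta$. This also gives a negative answer to the associated question on the rank of matrices arising from tournaments. In addition, we lower the upper bound to $O(n\log n/\log\log n)$ for every rational~$\theta$.
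\end{abstract}

\section{Introduction}

Fisher's inequality says that if any two members of a family of subsets of $\{1,\dots,n\}$ meet in the same positive number of elements, then the family has at most $n$ members. Balachandran, Mathew, and Mishra~\cite{BMM} introduced a fractional version, in which one prescribes the proportion of a set that is covered by another one. For a rational $\theta\in(0,1)$, a family~$\cF$ is \emph{$\theta$-intersecting} if
\[
|A\cap B|\in\{\theta|A|,\ \theta|B|\}\qquad\text{for all distinct }A,B\in\cF .
\]
The $1/2$-intersecting families are called \emph{bisection closed}. Let $f_\theta(n)$ be the largest size of a $\theta$-intersecting family on $n$ elements. The central question about these families is whether a linear bound survives.

\begin{description}
\item[\normalfont\textsc{Linear Bound Conjecture}~\cite{BMM,BDS}.]
For every rational $\theta\in(0,1)$, there is a constant~$C$ such that $f_\theta(n)\le Cn$ for all~$n$.
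\end{description}

Our setting has a parallel in the work of Froese, van Bevern, Niedermeier, and Sorge~\cite{FBNS} on a different subject, the \textsc{Distinct Vectors} problem. They split a binary matrix with restricted Hamming distances into weight classes, each of which is a uniform weak $\Delta$-system, and then use Deza's theorem: such a system is either small compared with its distance, or a sunflower. To produce matrices with prescribed distances, they pad the rows with private columns, that is, with a sunflower.

The weight classes of a $\theta$-intersecting family are uniform weak $\Delta$-systems too, and Deza's dichotomy shows where a counterexample may lie. Sunflowers spend at least one column per row, which we can afford neither for the weight classes nor for the padding. On the other side of Deza's threshold, however, padding can change distances by a large amount with a number of columns that does not depend on this amount. Our plan is to build a narrow matrix whose intersection numbers are correct up to an error that is constant on large blocks of rows, and to remove the error by padding of this second kind.

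\paragraph*{Related Work}
Balachandran, Mathew, and Mishra~\cite{BMM} proved $f_{1/2}(n)=O(n\log n)$ and constructed bisection closed families with $3n/2-2$ members, both from sunflowers and from Hadamard matrices. To our knowledge, neither bound has been improved asymptotically. The value $\lfloor 3n/2\rfloor-2$ is optimal for hierarchically closed families~\cite{BBKMS}. Balachandran, Das, and Sankarnarayanan~\cite{BDS} used Deza's theorem to prove the conjecture for families whose members have size $O(n^{1/3})$.

A linear-algebraic route to the conjecture was proposed in~\cite{BMM} and studied in~\cite{BBS,BS}. Given positive reals $a_1,\dots,a_m$, consider a symmetric matrix with zero diagonal whose $(i,j)$ entry is $a_i$ or~$a_j$ for $i\ne j$. The choices form a tournament, and the question is whether the rank is always $\Omega(m)$. This holds with high probability for random tournaments~\cite{BBS}, while symmetric designs yield examples of rank about~$m/2$~\cite{BS}.

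Our construction borrows several classical devices. These are Wilson's cyclotomic labelings~\cite{Wil}, the substitution of Hadamard matrices into the rows and columns of a design~\cite{GS,JMF}, quadratic forms with nondegenerate differences as in Kerdock codes and linked designs~\cite{CS}, and Heath-Brown's sets of integers whose differences equal their greatest common divisors~\cite{HB}.

\paragraph*{Results and Outline}
Table~\ref{tab:results} lists our results. After fixing notation in Section~\ref{sec:prelim}, we disprove the conjecture in Section~\ref{sec:lower}. The construction works for every unit fraction, in particular for bisection closed families, and it also settles the rank question. In Section~\ref{sec:upper} we improve the upper bound for all fractions. Section~\ref{sec:conc} states what remains open.

\begin{table}[t]
\centering
\caption{Results of this paper.}
\label{tab:results}
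\begin{tabular}{ll}
\toprule
Result & Reference\\
\midrule
$\limsup_{n\to\infty} f_\theta(n)/n=\infty$ for $\theta=1/2,\,1/3,\,1/4,\dots$ & Theorem~\ref{thm:main}\\
$m\times m$ tournament matrices of rank at most $\varepsilon m$, for every $\varepsilon>0$ & Corollary~\ref{cor:rank}\\
$f_\theta(n)=O(n\log n/\log\log n)$ for every rational $\theta\in(0,1)$ & Theorem~\ref{thm:upper}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Notation}
We write $[n]$ for $\{1,\dots,n\}$ and $\F_q$ for the field with $q$ elements. The bracket $\iv{P}$ equals~1 if the statement~$P$ holds and 0 otherwise. A \emph{uniform weak $\Delta$-system} of \emph{order}~$d$ is a family of sets of size $d+\lambda$, any two of which share exactly~$\lambda$ elements.

\begin{definition}[Realization]
A symmetric integer matrix~$G$ indexed by a set~$\Omega$ is \emph{realized} with \emph{cost}~$n$ and \emph{offset}~$\lambda\ge0$ if there are sets $A_y\subseteq[n]$, $y\in\Omega$, with $|A_y\cap A_{y'}|=G(y,y')+\lambda$ for all $y,y'\in\Omega$, including $y=y'$.
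\end{definition}

Realizations on disjoint ground sets can be combined. The matrices, the costs, and the offsets then add up. We may also assign the same set to several indices at no extra cost.

\paragraph*{Tools from Design Theory}
Hadamard matrices exist in all orders that are powers of two. We need two further known results.

\begin{lemma}[Wilson~\cite{Wil}]
\label{lem:wilson}
For all positive integers $E$ and~$k$, the following holds for every sufficiently large prime $T\equiv1\pmod E$. Assign to each pair $1\le i<j\le k$ a coset of the subgroup of index~$E$ in~$\F_T^*$. Then there are $\ell_1,\dots,\ell_k\in\F_T$ such that each $\ell_j-\ell_i$ lies in the assigned coset.
\end{lemma}

There are infinitely many such primes by Dirichlet's theorem.

\begin{lemma}[cf.\ de Launey~\cite{dL}]
\label{lem:partial}
For every sufficiently large integer~$T$, there are $T$ pairwise orthogonal vectors in $\{\pm1\}^{4T}$.
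\end{lemma}

\begin{proof}
Every large odd integer~$k$ is a sum of three primes of size $(1/3+o(1))k$~\cite{Has}. So $2T-3=p_1+p_2+p_3$ with odd primes $p_i\ge T/2$. For every odd prime~$p$, there is a Hadamard matrix of order $2(p+1)$~\cite{Pal}. Take $T$ rows from each of the three resulting matrices and concatenate them.
\end{proof}

\section{Families of Superlinear Size}
\label{sec:lower}

In this section, $\theta=1/(\nu+1)$ for a fixed integer $\nu\ge1$. If two sets have sizes $(\nu+1)k$ and $(\nu+1)k'$, then the two permitted sizes of their intersection are $|k-k'|$ apart. This leads to two separate tasks. First, we need many vectors in few dimensions whose inner products jump by the distances between certain points on a line. Second, the weights of the vectors have to match the positions of these points. Section~\ref{sec:pad} provides the padding, Section~\ref{sec:sign} solves the first task, and Section~\ref{sec:sets} solves the second and assembles the family.

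\subsection{Cheap Padding with Weak $\Delta$-Systems}
\label{sec:pad}

By Deza's theorem~\cite{Dez}, in a uniform weak $\Delta$-system of order~$d$ with more than $d^2+d+2$ members, every element separates at most one member from the others. Such a system needs $d$ elements per member. We show that two elements per member suffice as soon as the order reaches the square root of the number of members. The starting point is the standard difference matrix over a field of characteristic two.

\begin{lemma}
\label{lem:parts}
Let $\omega\ge S\ge2$ be powers of two, and let $\Omega$ be partitioned into at most $\omega$ parts of size at most~$S$. Then
\[
\omega\iv{y=y'}-\frac{\omega}{S}\iv{y,y'\text{ lie in the same part}}
\]
is realized with cost~$\omega S$ and offset~$\omega/S$.
\end{lemma}

\begin{proof}
Let $\pi\colon\F_\omega\to\F_S$ be a surjective $\F_2$-linear map. Label the parts by distinct $a\in\F_\omega$, and the elements of each part by distinct $c\in\F_S$. Assign to $(a,c)$ the set $\{(z,\pi(az)+c)\mid z\in\F_\omega\}$. It has size~$\omega$. Two different such sets are disjoint if they have the same~$a$, and they share $\omega/S$ elements otherwise.
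\end{proof}

\begin{lemma}
\label{lem:weak}
Let $A$ and $d$ be powers of two with $\sqrt A\le d\le A/2$. There is a uniform weak $\Delta$-system of order~$d$ with $A$ members on at most $2A$ elements whose intersections have size at most $2d^2/A$.
\end{lemma}

\begin{proof}
We use induction on~$A$. Put $S:=A/d$ and $d':=d/S=d^2/A\le d/2$. Apply Lemma~\ref{lem:parts} with $\omega=d$ to $d$ parts of size~$S$. This uses $A$ elements. Next, take a uniform weak $\Delta$-system of order~$d'$ with $d$ members and intersection size~$\lambda'$ on new elements, and add its $i$-th member to all sets of the $i$-th part. The result has order~$d$ and intersection size $d'+\lambda'$.

If $d'^2\ge d$, then induction supplies the second system on at most $2d\le A$ elements, with $\lambda'\le2d'^2/d\le d'$. Otherwise $d'<S$, and we take $d$ disjoint sets of size~$d'$. These use $dd'<A$ elements and have $\lambda'=0$.
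\end{proof}

Consequently, for $A$ and $d$ as in Lemma~\ref{lem:weak} and any map~$\varphi$ from~$\Omega$ to an alphabet of size at most~$A$, the matrix $d\iv{\varphi(y)=\varphi(y')}$ is realized with cost~$2A$ and offset at most $2d^2/A\le d$. We call this \emph{adding $\varphi$ with weight~$d$}.

\subsection{Sign Matrices Whose Inner Products Are Distances}
\label{sec:sign}

The goal of this section is to construct matrices of the following kind with many more rows than columns.

\begin{definition}[Leveled Matrix]
A matrix $Z\in\{\pm1\}^{U\times R}$ with rows~$z_u$ is \emph{leveled} if each row has a positive integer \emph{level}~$b(u)$, and there is a symmetric function~$\gamma$ on pairs of levels such that $\gamma(\beta,\beta')\in\{0,|\beta-\beta'|\}$ and
\[
|\ip{z_u}{z_v}|=\gamma(b(u),b(v))\qquad\text{for all }u\ne v.
\]
\end{definition}

Note that the levels alone decide whether two rows are orthogonal. If we drop this requirement and allow zero entries, then inner products are easy to prescribe.

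\begin{lemma}
\label{lem:tensor}
Let $I$ be a finite set, and let $(I_1,s_1),\dots,(I_l,s_l)$ be a list of subsets of~$I$ paired with positive integers. For $i,j\in I$, let $s(i,j)$ be the product of all~$s_h$ with $i,j\in I_h$. For every sufficiently large power of two~$r$, there are matrices $Y_i\in\{0,\pm1\}^{r\times r}$, $i\in I$, such that
\begin{enumerate}
\item[(1)] $Y_iY_i\tr=s(i,i)\,\Id$, and
\item[(2)] each row of $Y_iY_j\tr$ has exactly $s(i,i)s(j,j)/s(i,j)^2$ nonzero entries, all equal to $\pm s(i,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The familiar recursion $W_1:=(1)$ and $W_{s+1}:=\left(\begin{smallmatrix}W_s&\Id\\ \Id&-W_s\end{smallmatrix}\right)$ gives symmetric $\{0,\pm1\}$-matrices with $W_s^2=s\,\Id$. Let $Y_i$ be the Kronecker product whose $h$-th factor is $W_{s_h}$ if $i\in I_h$, and the identity matrix of the same order otherwise. One further identity factor brings the order to~$r$. The $h$-th factor of $Y_iY_j\tr$ is $s_h\Id$ if $i,j\in I_h$, and a $\{0,\pm1\}$-matrix otherwise. This gives~(1) and the values in~(2). The count in~(2) follows from $(Y_iY_j\tr)(Y_iY_j\tr)\tr=s(i,i)s(j,j)\,\Id$.
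\end{proof}

By~(2), the number of nonzero inner products is inversely proportional to their square. To balance these numbers, we have to use each pair of levels with a frequency proportional to its squared distance, or not at all. The next lemma shows that this is compatible with using many levels at a time.

\begin{lemma}
\label{lem:weights}
For every integer $s\ge3$, there are a graph~$\Gamma$ on a finite set~$C$ of positive integers, rationals $\rho,\kappa>0$, and rational weights $x(\Sigma)\ge0$ on the nonempty subsets $\Sigma\subseteq C$ such that
\begin{enumerate}
\item[(1)] $\sum_{\Sigma\ni c}x(\Sigma)=\rho$ and $x(\{c\})>0$ for all $c\in C$,
\item[(2)] $\sum_{\Sigma\ni c,c'}x(\Sigma)=\kappa(c-c')^2\iv{cc'\text{ is an edge of }\Gamma}$ for all $c\neq c'$, and
\item[(3)] $\sum_{|\Sigma|\ge2}|\Sigma|\,x(\Sigma)\ge\frac s2\sum_\Sigma x(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
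Let $\Xi:=\prod_{\{i,j\}}[(i-j)^2]$, with one factor for each two-element subset of~$[s]$, and let $k:=|\Xi|$. The vertex set of~$\Gamma$ is $[s]\times\Xi$. Join $(i,\xi)$ and $(j,\xi')$ if $i\ne j$ and $\xi,\xi'$ agree in coordinate $\{i,j\}$.

Choose a random set $\{(1,\xi^1),\dots,(s,\xi^s)\}$ as follows. All coordinates of all~$\xi^i$ are uniform and independent, except that $\xi^i$ and~$\xi^j$ share their coordinate $\{i,j\}$. A given vertex lies in this set with probability $1/k$. Two adjacent vertices $(i,\xi),(j,\xi')$ both lie in it with probability $(i-j)^2/k^2$, and two nonadjacent vertices never do. Start with $x$ equal to the distribution of this random set.

Number the elements of~$\Xi$ from~1 to~$k$. For an integer $B>k$, identify $(i,\xi)$ with the sum of $iB$ and the number of~$\xi$. This defines~$C$. Put $\kappa:=1/(k(B-k))^2$. For an edge between $c=(i,\xi)$ and $c'=(j,\xi')$, the number
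\[
\kappa(c-c')^2-(i-j)^2/k^2
\]
is nonnegative and tends to~0 as $B\to\infty$. We make it the weight of $\{c,c'\}$, which gives~(2). Choose $B$ so large that these new weights sum to less than $1/(sk)$ at every vertex. Then give the singletons the positive weights for which (1) holds with $\rho:=1/k+1/(sk)$. Pairs and singletons have total weight at most $|C|/(sk)=1$. Hence $\sum_\Sigma x(\Sigma)\le2$, while the left side of~(3) is at least~$s$.
\end{proof}

We now combine the two lemmas and spread the nonzero entries and inner products evenly.

\begin{lemma}
\label{lem:leveled}
For all positive integers $K$ and~$M$, there is a leveled matrix with $|U|\ge K|R|$ such that $|R|$ and all levels are multiples of~$M$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (A sparse matrix). Apply Lemma~\ref{lem:weights} with $s:=18K$. Choose a positive multiple~$a_0$ of $\prod_{c<c'}(c'-c)$ such that $w:=\kappa a_0/\rho$ is an integer divisible by~$M$, and put $a:=wa_0$. Fix a rational $0<\eta\le1/(8as)$ with $\eta\rho\le x(\{c\})$ for all~$c$, and lower each $x(\{c\})$ by~$\eta\rho$. This preserves (2) and~(3) of Lemma~\ref{lem:weights}. Then multiply $x$, $\rho$, and~$\kappa$ by a common factor so that $x$ takes integer values. This does not affect~$w$.

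For every~$\Sigma$, apply Lemma~\ref{lem:tensor} with index set~$\Sigma$, always with the same~$r$. The list consists of $(\Sigma,w)$, of $(\{c,c'\},|c-c'|)$ for all pairs in~$\Sigma$, and of $(\{c\},\,a_0/\prod_{c'\in\Sigma\setminus\{c\}}|c-c'|)$ for all $c\in\Sigma$. Stack the resulting matrices~$Y_c$ into a $|\Sigma|r\times r$ matrix, and say that the rows of~$Y_c$ have \emph{type}~$c$. Let $Y$ be the block diagonal matrix with $x(\Sigma)$ copies of this stack for every~$\Sigma$. With $e:=\kappa ra_0^2$, it has the following properties.
\begin{itemize}
\item Each row has $a$ nonzero entries, and there are at least $s/2$ times as many rows as columns.
\item Two different rows of types $c,c'$ have inner product 0 or $\pm w|c-c'|$. If $cc'$ is an edge of~$\Gamma$, then the number of nonorthogonal pairs of these types is $\kappa(c-c')^2\cdot r\cdot a_0^2/(c-c')^2=e$. Otherwise it is~0.
\item The rows of type~$c$ contain $(1-\eta)\rho ra=(1-\eta)e$ nonzero entries in total.
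\end{itemize}

\textbf{Step 2} (Spreading). Let $Y'$ be block diagonal with one copy of~$Y$ for each map $\phi\colon C\cup\{*\}\to[4a]$. In the copy~$\phi$, put the rows of type~$c$ into the \emph{part} $(c,\phi(c))$ and the columns into the part $(*,\phi(*))$. Define a graph on the rows and columns of~$Y'$ by joining two different rows if they are not orthogonal, and a row to a column if their entry is nonzero. Put $E:=(4a)^{|C|-1}e$. Two row parts whose types are adjacent in~$\Gamma$ are joined by $E$ edges. A row part and a column part are joined by $(1-\eta)E$ edges. There are no other edges.

Order the parts linearly with the column parts last. All differences below are taken as later part minus earlier part. Let $T\equiv1\pmod E$ be a large prime, and let $P_1,\dots,P_E$ be the cosets of the subgroup~$P_1$ of index~$E$ in~$\F_T^*$. By Lemma~\ref{lem:wilson}, the vertices~$v$ of the graph have distinct labels $\ell(v)\in\F_T$ such that, between any two parts, the $i$-th edge has its label difference in~$P_i$.

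Let $Y''$ be block diagonal with one copy of~$Y'$ for each $(\mu,\tau)\in P_1\times\F_T$. In this copy, give $v$ the \emph{address} $\mu\ell(v)+\tau$. A \emph{site} is the set of all rows of~$Y''$ with a given part and address. A \emph{color} is the analogous set of columns. There are $4a|C|T$ sites and $4aT$ colors, and all colors have the same size.

Fix two parts and two addresses with difference in~$P_i$. If these parts have an $i$-th edge, then exactly one pair $(\mu,\tau)$ sends its ends to these addresses. No other edge between the two parts is ever sent there, and no edge is sent to two equal addresses. This has two consequences.
\begin{itemize}
\item Two sites of adjacent types and different addresses contain exactly one nonorthogonal pair of rows. All other pairs of different rows are orthogonal.
\item The submatrix formed by a site and a color has exactly one nonzero entry if their address difference lies in $P_1\cup\dots\cup P_{(1-\eta)E}$. Otherwise it is zero, and we call the color \emph{free} for the site.
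\end{itemize}

\textbf{Step 3} (Filling the gaps). Sites with the same address have the same free colors. The number of these colors is divisible by~$a$, because each row of a site uses up $a$ of the $4aT$ colors. For each address, split the free colors into sets of size~$a$. For each such set and each site with this address, add a new row to the site. Its nonzero entries are 1's in $a$ new columns, one of each color in the set.

Each address has at least $4\eta T$ such sets. For large~$T$, we can thus give every pair of sites with this address and with adjacent types $c,c'$ a set of its own. In $w|c-c'|\le a$ of the colors of this set, we merge the two new columns that belong to the two sites. Now the following holds.
\begin{itemize}
\item[(a)] Every site has exactly one nonzero entry in each color. In particular, it consists of $4T$ rows with disjoint supports of size~$a$.
\item[(b)] Two different sites of types $c,c'$ contain exactly one nonorthogonal pair of rows if $cc'$ is an edge of~$\Gamma$, and none otherwise. This pair has inner product $\pm w|c-c'|$.
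\end{itemize}
By~(a), $Y''$ has at most $16a|C|T^2$ rows, and hence at most $32a|C|T^2/s$ columns. So each color has at most $8|C|T/s$ old columns. For large~$T$, a color is free for at most a $2\eta$-fraction of the sites. So it has at most $8a\eta|C|T\le|C|T/s$ new columns.

\textbf{Step 4} (Signs). For each site, form $T$ signed sums of its $4T$ rows, taking the signs from the vectors of Lemma~\ref{lem:partial}. By~(a), these sums are pairwise orthogonal, and each has exactly one nonzero entry, equal to~$\pm1$, in every color. By~(b), sums from different sites have inner product $\pm w|c-c'|$ if their types $c,c'$ are adjacent, and 0 otherwise.

Let $h$ be the least power of two that is at least $9|C|T/s$. Assign to the columns of each color distinct rows of a Hadamard matrix of order~$h$. In every sum, replace the coordinates of each color by the Hadamard row of the unique nonzero entry, multiplied by this entry. We obtain $\pm1$-vectors, and all inner products are multiplied by~$h$. Give the vectors of type~$c$ the level~$hwc$. They form a leveled matrix with
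\[
|U|=4a|C|T^2\qquad\text{and}\qquad|R|=4aTh\le 4aT\cdot18|C|T/s=|U|/K .
\]
The levels and $|R|$ are multiples of~$w$, and thus of~$M$.
\end{proof}

To adjust the weights later, we need the levels to have an arithmetic property.

\begin{lemma}
\label{lem:packets}
For every power of two $K\ge2$, there is a leveled matrix with $|U|\ge K|R|$ and $\nu\mid|R|$ whose levels are partitioned into \emph{packets} of size~$K$ as follows. Any two different levels $\beta,\beta'$ of a packet have the same number of rows and satisfy
\[
\gamma(\beta,\beta')=0\qquad\text{and}\qquad\gcd(\beta,\beta')=|\beta-\beta'|.
\]
\end{lemma}

\begin{proof}
There are distinct positive integers $h_1,\dots,h_K$ with $(h_i-h_j)\mid h_i$ for all $i\ne j$~\cite{HB}. Indeed, if $h_1,\dots,h_k$ have this property and product~$P$, then $P,P+h_1,\dots,P+h_k$ have it too. Let $M$ be a multiple of $\nu h_1\cdots h_K$ that exceeds all~$h_i$, and take $Z$ from Lemma~\ref{lem:leveled}. Form $H\otimes Z$ for a Hadamard matrix~$H$ of order~$K$, and give the row $(i,u)$ the level $h_i+Kb(u)$. The level determines $i$ by its residue modulo~$M$, and then also~$b(u)$. The rows $(i,u)$ and $(j,v)$ have inner product $K\ip{z_u}{z_v}\iv{i=j}$, so the new matrix is leveled. Its packets are the sets $\{h_i+K\beta\mid i\in[K]\}$, where $\beta$ is a level of~$Z$.
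\end{proof}

\subsection{From Signs to Sets}
\label{sec:sets}

From now on, fix a power of two $K\ge2$ and a matrix~$Z$ as in Lemma~\ref{lem:packets}. Let $p$ be a large power of two, and put
\[
D:=\binom{|U|+|R|}{2}\ge3,\qquad q:=p^4,\qquad N:=|R|\,q^{2D}=|R|\,p^{8D},\qquad g:=p^3q^D=p^{4D+3}.
\]
Asymptotic notation refers to $p\to\infty$ with $Z$ fixed. The elements of $\cB:=U\times\F_q^{2D}$ are called \emph{blocks}. A block $y=(u,\alpha)$ has level $b(y):=b(u)$, and we abbreviate $\gamma(b(y),b(y'))$ to $\gamma(y,y')$. Our family will have one member for each pair $(y,t)\in\cB\times\F_q$.

We first turn the signs into symbols from~$\F_q$. Quadratic forms in two variables come in two kinds with opposite character sums, which lets us absorb any sign pattern.

\begin{lemma}
\label{lem:lift}
There are words $w_y\in\F_q^N$ and elements $f(y,y')\in\F_q$, for $y,y'\in\cB$, such that for all $t,t'\in\F_q$ the number of positions in which $w_y+t\mathbf1$ and $w_{y'}+t'\mathbf1$ agree is
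\[
\frac Nq+N\iv{y=y'}\Bigl(\iv{t=t'}-\frac1q\Bigr)+q^D\gamma(y,y')\Bigl(\iv{t+t'=f(y,y')}-\frac1q\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\psi\colon\F_q\to\{\pm1\}$ be any nontrivial additive character. Consider $Q(x)=a_1x_1^2+cx_1x_2+a_2x_2^2$ with $c\ne0$. If $a_1a_2=0$, then $Q$ is a product of two independent linear forms, and $\sum_x\psi(Q(x))=q$. If $Q$ has no nontrivial zero, then it takes every nonzero value $q+1$ times, and the sum is~$-q$. Since $c\neq0$, every linear form~$L$ satisfies $Q(x)+L(x)=Q(x+x_0)+Q(x_0)$ for some point~$x_0$. So adding~$L$ multiplies the sum by $\psi(Q(x_0))$.

Assign a sign~$\sigma_{vv'}$ to each of the $D$ unordered pairs in $V:=U\sqcup R$. For $u\in U$ and $j\in R$, let $\sigma_{uj}:=Z_{uj}$. For two nonorthogonal rows, take the sign of their inner product. All other signs are~$+1$. Choose distinct elements $c_v\in\F_q$ for $v\in V$. For each pair $e=\{e',e''\}\subseteq V$, put $d_e:=0$ if $\sigma_e=1$. If $\sigma_e=-1$, then choose $d_e$ outside the image of the two-to-one map $x\mapsto x^2+(c_{e'}+c_{e''})x$. Define quadratic forms on~$\F_q^{2D}$ by
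\[
Q_v(x):=\sum_e\bigl(\iv{v=e'}\,x_{e,1}^2+c_v\,x_{e,1}x_{e,2}+\iv{v=e''}\,d_e\,x_{e,2}^2\bigr).
\]
For $v\ne v'$, every summand of $Q_v+Q_{v'}$ is of one of the two kinds above. It is of the second kind exactly when $e=\{v,v'\}$ and $\sigma_e=-1$. Hence the square matrices $B_v(\alpha,x):=\psi(Q_v(x)+\alpha\cdot x)$ satisfy
\[
B_vB_v\tr=B_v\tr B_v=q^{2D}\Id,\qquad
(B_vB_{v'}\tr)(\alpha,\alpha')=\sigma_{vv'}\,q^D\,\psi(f_{vv'}(\alpha,\alpha'))\quad(v\ne v'),
\]
with elements $f_{vv'}(\alpha,\alpha')\in\F_q$ that do not depend on~$\psi$.

For $y=(u,\alpha)$, let $w_y$ have the entry $f_{uj}(\alpha,\zeta)$ in position $(j,\zeta)\in R\times\F_q^{2D}$. For $y'=(u',\alpha')$, we get
\[
\sum_{j,\zeta}\psi\bigl(w_y(j,\zeta)+w_{y'}(j,\zeta)\bigr)
=\sum_j\frac{Z_{uj}Z_{u'j}}{q^{2D}}\,(B_uB_j\tr B_jB_{u'}\tr)(\alpha,\alpha')
=\ip{z_u}{z_{u'}}\,(B_uB_{u'}\tr)(\alpha,\alpha').
\]
If $u\ne u'$, then this equals $q^D\gamma(y,y')\psi(f(y,y'))$ with $f(y,y'):=f_{uu'}(\alpha,\alpha')$. If $u=u'$, then it equals $N\iv{y=y'}$; here $\gamma(y,y')=0$, and we put $f(y,y'):=0$. To count the agreements, multiply by $\psi(t+t')$ and average over all $q$ characters. The trivial character contributes~$N/q$, and the others give the remaining two terms.
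\end{proof}

The next lemma is the padding step. It realizes, at negligible cost, the correction that will be needed in the proof of the theorem.

\begin{lemma}
\label{lem:padding}
Let $\cB$ be partitioned into \emph{groups} whose common size is a power of two independent of~$p$. Let $F$ be a symmetric matrix on~$\cB$ that is nonzero only on pairs of different blocks of the same group. Suppose that $\Lambda$ and all entries of~$F$ are multiples of~$g/2$, that $\Lambda=\Theta(p^{8D-1})$, and that $|F(y,y')|=O(gq)$. Then
\[
\bigl(\Lambda+\nu g\,b(y)\bigr)\iv{y=y'}+F(y,y')+\frac gq\gamma(y,y')+g\min\{b(y),b(y')\}
\]
is realized with cost and offset $O(p^{8D+2}\log p)$.
\end{lemma}

\begin{proof}
Let $A=\Theta(p^{8D})$ be the least power of two with $A\ge|\cB|$, and put $\omega_j:=A/p^{2j+2}$. Since $(g/2)^2\ge A$, any map on~$\cB$ can be added at cost~$2A$, with any power of two between $g/2$ and $A/2$ as its weight. In each step below, the offset is at most the cost.

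\textbf{Step 1} (The matrix $F$). Combine the groups into \emph{bundles} of $p^2$ blocks. Lemma~\ref{lem:parts} realizes $\omega_0\iv{y=y'}-\omega_1\iv{\text{same bundle}}$ at cost~$A$. As $D\ge3$, we have $gq=p^{4D+7}=o(\omega_1)$. So every number $\omega_1+F(y,y')$ is a multiple of $g/2$ in $[0,2\omega_1)$.

Identify each bundle with~$\F_{p^2}$. For each $\delta\in\F_{p^2}^*$ and each power of two~$d$ with $g/2\le d\le\omega_1$, add the following map with weight~$d$. The blocks $y$ and $y+\delta$ of a bundle get the same symbol if $d$ occurs in the binary expansion of $\omega_1+F(y,y+\delta)$. Apart from this, all symbols are distinct. Altogether, we have realized $F+\Lambda_1\Id$ at cost $O(Ap^2\log p)$, where
\[
\Lambda_1=\omega_0-\omega_1+(p^2-1)(2\omega_1-g/2)\le3\omega_0 .
\]

\textbf{Step 2} (The term $g\gamma/q$). Let $\beta_1<\dots<\beta_L$ be the levels, and put $J:=2D-1$. The number of blocks on each level is a multiple of~$p^{8D}$. So there are nested partitions $\mathcal P_0,\dots,\mathcal P_J$ of~$\cB$ such that each part of~$\mathcal P_j$ consists of $p^{2j}$ blocks of one level. Write $y\equiv_jy'$ if $y$ and~$y'$ lie in the same part of~$\mathcal P_j$. For $0\le j<J$, apply Lemma~\ref{lem:parts} with $\omega=\omega_j$ and $S=p^2$ to the set~$\mathcal P_j$, partitioned according to~$\mathcal P_{j+1}$. The sum of these matrices telescopes to
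\begin{equation}
\label{eq:tele}
\omega_0\iv{y=y'}-\omega_J\iv{y\equiv_Jy'},
\end{equation}
and the total cost is at most~$2A$.

We have $\omega_J=\Theta(p^{4D})$ and $|\mathcal P_J|\le p^2\omega_J$. Lemma~\ref{lem:weak} gives a uniform weak $\Delta$-system of order~$\omega_J$ with one member for each part of~$\mathcal P_J$. Let $v\le2p^2\omega_J$ be the size of its ground set and $\lambda$ its intersection size. Take $L$ disjoint copies of the ground set. A block of level~$\beta_i$ receives all of the first $i-1$ copies, the member for its part in the $i$-th copy, and nothing from the later copies. Two blocks of level~$\beta_i$ then share $(i-1)v+\lambda+\omega_J\iv{y\equiv_Jy'}$ elements. Blocks of levels $\beta_i<\beta_{i'}$ share $(i-1)v+\lambda+\omega_J$ elements. With offset $\lambda+\omega_J$, this realizes
\begin{equation}
\label{eq:stairs}
\omega_J\iv{y\equiv_Jy'}-\omega_J\iv{b(y)=b(y')}+v\,\iota(y,y'),
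\end{equation}
where $\iota(y,y')$ is the number of indices $i\ge2$ with $\beta_i\le\min\{b(y),b(y')\}$.

For each pair of levels $\beta\ne\beta'$, give $g\gamma(\beta,\beta')/q$ new elements to all blocks of these two levels. Since $g/q=p^{4D-1}$, each level receives $o(\omega_J)$ elements in this way. Raise this number to exactly~$\omega_J$ by new elements that belong to the blocks of that level only. This realizes $\omega_J\iv{b(y)=b(y')}+g\gamma(y,y')/q$. Together with \eqref{eq:tele} and~\eqref{eq:stairs}, we obtain, at cost $O(A)$,
\[
\omega_0\iv{y=y'}+\frac gq\gamma(y,y')+v\,\iota(y,y').
\]

\textbf{Step 3} (The remaining terms that involve levels). Lemma~\ref{lem:weak} gives a uniform weak $\Delta$-system of order~$g$ with one member for each block and with intersection size $\lambda'\le2g^2/A=O(p^6)$. For each integer $j\in[\beta_L]$, take $\nu$ new copies of it, and give every block of level at least~$j$ its member in each copy. Give these blocks also
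\[
g-\nu\lambda'-v\iv{j\in\{\beta_2,\dots,\beta_L\}}
\]
common new elements. This number is positive because $v=O(p^{4D+2})$. At cost $O(A)$, this step realizes
\[
\nu g\,b(y)\iv{y=y'}+g\min\{b(y),b(y')\}-v\,\iota(y,y').
\]

\textbf{Step 4} (The diagonal). It remains to realize $(\Lambda-\Lambda_1-\omega_0)\Id$. The coefficient is a multiple of~$g/2$. It lies between 0 and $A/2$, since $\omega_0=O(p^{8D-2})$. Add the identity map of~$\cB$ once for each power of two in its binary expansion, with this power as the weight. This costs $O(A\log p)$.
\end{proof}

All ingredients for the main result are now in place.

\begin{theorem}
\label{thm:main}
Let $\theta=1/(\nu+1)$ for an integer $\nu\ge1$. For every constant~$C$, there are infinitely many~$n$ with $f_\theta(n)>Cn$.
\end{theorem}

\begin{proof}
We construct sets indexed by the $m:=|U|\,p^{8D+4}$ pairs $(y,t)\in\cB\times\F_q$ on at most $15m/K$ elements. As $K$ and~$p$ can be arbitrarily large, this proves the theorem. The construction is a sum of three realizations.

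\textbf{Part 1} (The jumps). Each position of the words $w_y+t\mathbf1$ from Lemma~\ref{lem:lift} is a map to an alphabet of size $q=p^4$. Add all $N$ of these maps with weight~$p^3$. This realizes
\[
G_1:=\iv{y=y'}\Bigl(p^3N\iv{t=t'}-\frac Np\Bigr)+g\gamma(y,y')\Bigl(\iv{t+t'=f(y,y')}-\frac1q\Bigr)
\]
with cost $2qN\le2m/K$ and offset at most $2p^2N+N/p$.

\textbf{Part 2} (The weights). Apply Lemma~\ref{lem:tensor} to each packet as index set, always with the same~$r$, which does not depend on~$p$. The list contains $(\{\beta\},\nu)$ for every level~$\beta$ of the packet. For every prime~$\pi$ and $j\ge1$ such that $\pi^j$ divides some level of the packet, it also contains the set of all such levels, paired with~$\pi$. Then $Y_\beta Y_\beta\tr=\nu\beta\,\Id$. For $\beta\ne\beta'$, the nonzero entries of $Y_\beta Y_{\beta'}\tr$ have absolute value $\gcd(\beta,\beta')=|\beta-\beta'|$.

All levels of a packet have the same number of blocks, and for large~$p$ this number is divisible by~$r$. So we can partition~$\cB$ into groups, each consisting of $r$ blocks from each level of one packet. Write $y\sim y'$ for blocks of the same group. In each group, match the blocks~$y$ of level~$\beta$ with the rows of~$Y_\beta$, and let $s_y$ be the row matched with~$y$.

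For each $(j,z)\in[r]\times\F_q$, add the map
\[
(y,t)\longmapsto\bigl(\text{the group of }y,\ (-1)^{\iv{z=t}}s_y(j)\bigr)
\]
with weight~$g/2$. The alphabet has $3|\cB|/(Kr)=\Theta(p^{8D})$ symbols, so Lemma~\ref{lem:weak} applies after rounding this number up to a power of two. The total cost is at most $rq\cdot12|\cB|/(Kr)=12m/K$, and the offset is $O(gq)$.

Let $y\sim y'$ and fix~$j$. The number of~$z$ for which $(y,t)$ and $(y',t')$ get the same symbol is
\[
\begin{cases}
q&\text{if }s_y(j)=s_{y'}(j)=0,\\
q-2+2\iv{t=t'}&\text{if }s_y(j)s_{y'}(j)=1,\\
2-2\iv{t=t'}&\text{if }s_y(j)s_{y'}(j)=-1,\\
0&\text{otherwise.}
\end{cases}
\]
Summing over~$j$, we see that we have realized
\[
G_2:=\iv{y\sim y'}\Bigl(g\ip{s_y}{s_{y'}}\iv{t=t'}+\frac g2E(y,y')\Bigr),
\]
where $E(y,y')$ is an integer between 0 and~$qr$, and $E(y,y)=qr-2\nu b(y)$.

\textbf{Part 3} (The padding). Let $G_3$ be the matrix of Lemma~\ref{lem:padding} for $\Lambda:=N/p-gqr/2$ and
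\[
F(y,y'):=g\max\{0,-\ip{s_y}{s_{y'}}\}-\frac g2E(y,y')\qquad(y\sim y',\ y\ne y').
\]
Give each pair $(y,t)$ the set of its block~$y$.

The three offsets sum to $O(p^{8D+2}\log p)=o(p^3N)$. Since $\nu\mid N$, we can raise the total offset to exactly $k_0:=p^3N/\nu$ by adding elements common to all sets. The ground set then has at most $14m/K+O(p^{8D+3})\le15m/K$ elements.

It remains to check the intersections, which are given by $k_0+G_1+G_2+G_3$. Put $k(y):=k_0+g\,b(y)$.

\textbf{Case 1} ($y=y'$). The intersection has size
\[
k_0+g\,b(y)+\bigl(p^3N+\nu g\,b(y)\bigr)\iv{t=t'}=k(y)+\nu k(y)\iv{t=t'}.
\]
Thus the set of $(y,t)$ has size $k(y)/\theta$, and two sets of the same block share $k(y)$ elements.

\textbf{Case 2} ($y\ne y'$, $y\sim y'$). The two levels lie in one packet, so $\gamma(y,y')=0$. The intersection has size
\[
\min\{k(y),k(y')\}+g\bigl(\ip{s_y}{s_{y'}}\iv{t=t'}+\max\{0,-\ip{s_y}{s_{y'}}\}\bigr).
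\]
The inner product is 0 or $\pm|b(y)-b(y')|$. So the second summand is 0 or $|k(y)-k(y')|$.

\textbf{Case 3} ($y\not\sim y'$). The intersection has size
\[
\min\{k(y),k(y')\}+g\gamma(y,y')\iv{t+t'=f(y,y')},
\]
and again the second summand is 0 or $|k(y)-k(y')|$.

In all cases, the sets of two different pairs share $k(y)$ or $k(y')$ elements, which is $\theta$ times the size of one of them. As the sets are nonempty and $\theta<1$, they are pairwise distinct. They form a $\theta$-intersecting family with $m$ members.
\end{proof}

For $\theta=1/2$, the Hamming distance of two members equals the size of one of them. This settles the rank question from the introduction.

\begin{corollary}
\label{cor:rank}
For every $\varepsilon>0$ and infinitely many~$m$, there are positive integers $a_1,\dots,a_m$ and a symmetric $m\times m$ matrix of rank at most $\varepsilon m$ that has zero diagonal and whose $(i,j)$ entry lies in $\{a_i,a_j\}$ for all $i\ne j$.
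\end{corollary}

\begin{proof}
Let $A_1,\dots,A_m\subseteq[n]$ be a bisection closed family from the proof of Theorem~\ref{thm:main} with $n+2\le\varepsilon m$, and put $a_i:=|A_i|$. The matrix with entries $a_i+a_j-2|A_i\cap A_j|$ has the required form, and its rank is at most $n+2$.
\end{proof}

\section{An Upper Bound for Arbitrary Fractions}
\label{sec:upper}

The divisibility conditions of Lemma~\ref{lem:packets} reflect a real constraint. In a family with many more than $n$ members, a typical set size must be divisible by high powers of many small primes.\begin{theorem}
\label{thm:upper}
For every fixed rational $\theta\in(0,1)$, we have $f_\theta(n)=O(n\log n/\log\log n)$.
\end{theorem}

\begin{proof}
We apply the modular rank argument of~\cite{BMM} to all small primes at once. Write $\theta=a/b$ in lowest terms. A $\theta$-intersecting family has at most one member whose size is not divisible by~$b$. Discard this member and the empty set. Let $K(n+1)$ be the number of remaining members, where we may assume $K\ge4$. Write $|A|=bk_A$ with $1\le k_A\le n$.

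Let $p$ be a prime that does not divide $b-a$, and let $j\ge0$ and $c\in[p-1]$. Consider the members with $k_A\equiv cp^j\pmod{p^{j+1}}$. Their matrix of intersection sizes has rank at most~$n$. After division by~$p^j$, it is an integer matrix congruent modulo~$p$ to $c(b-a)\Id$ plus a matrix of rank at most one. Hence there are at most $n+1$ such members.

Therefore, at most $jp(n+1)$ members satisfy $p^j\nmid k_A$. For $j=\lfloor K/(2p)\rfloor$, this is at most half of the family. If $p\le K/2$, then this $j$ is at least $K/(4p)$. Averaging $\ln k_A$ over the family and using Mertens' estimate, we get
\[
\ln n\ \ge\ \frac K8\sum_{\substack{p\le K/2\\ p\,\nmid\, b-a}}\frac{\ln p}{p}\ \ge\ \frac K8\bigl(\ln K-O(1)\bigr).
\]
Thus $K=O(\log n/\log\log n)$.
\end{proof}

\section{Conclusion}
\label{sec:conc}

The Linear Bound Conjecture is false, already for bisection closed families. Several questions remain. Our proof shows that $f_{1/2}(n)/n$ is unbounded, but it uses a sparse sequence of values of~$n$ and gives no useful rate of growth. The true order of magnitude, which Theorem~\ref{thm:upper} bounds from above, is unknown. Moreover, Part~2 of the construction is tailored to unit fractions, so we leave open whether a linear bound holds for a fraction such as~$2/3$.

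Finally, for a fixed ratio $C$, our sets have size $n^{1-\varepsilon}$ with a small $\varepsilon>0$, whereas sets of size $O(n^{1/3})$ force a linear bound~\cite{BDS}. It would be interesting to know whether superlinear families first appear at set size about~$\sqrt n$, where Deza's theorem begins to admit nontrivial weight classes with linearly many members.

\end{document}
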